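\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Aut{\mathrm{Aut}}
\def\Bim{\mathrm{Bim}}
\def\Homeo{\mathrm{Homeo}}
\def\Hom{\mathrm{Hom}}
\def\PGL{\mathrm{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\title{Jordan groups and open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The full homeomorphism group of a connected noncompact orientable $4$-manifold with finitely generated homology is shown to be Jordan. The bound is obtained from the cohomology of a single end. Consequently, every complex surface with finitely generated homology, compact or not, has a Jordan group of biholomorphic automorphisms. Its group of bimeromorphic automorphisms is also Jordan, unless the surface is bimeromorphic to the product of an elliptic curve and the projective line. The theorem on homeomorphisms fails in real dimension five, and the one on biholomorphisms fails in complex dimension three.
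\end{abstract}

\maketitle

\section{Introduction}

In what follows, a manifold is a Hausdorff second countable {\sl topological} manifold, without boundary unless a boundary is mentioned. We write $\Homeo(M)$ for the group of all homeomorphisms of a space $M$. Actions of finite groups are {\sl not} assumed to be smooth or locally linear. Homology and cohomology have integer coefficients when no others are shown. For a complex space $X$, the group of biholomorphic automorphisms is $\Aut(X)$. If $X$ is a connected complex manifold, then $\Bim(X)$ is the group of its bimeromorphic automorphisms; the graph of such a map is an irreducible analytic subset of $X\times X$ whose two projections are proper modifications.

\begin{defn}[Popov \cite{Po1}]
A group is {\sl Jordan} if there is an integer $J$ such that each of its finite subgroups has a normal abelian subgroup of index at most $J$.
\end{defn}

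\begin{rem}
\label{Jsub}
The word ``normal'' may be omitted, at the cost of replacing $J$ by $J!$. The Jordan property passes to subgroups, and it passes from a subgroup of finite index to the whole group.
\end{rem}

Popov \cite{Po1} asked whether the group of biregular automorphisms of an algebraic surface is always Jordan. The last case, that of open surfaces birational to $E\times\P^1$ with $E$ an elliptic curve, was settled by Bandman and Zarhin \cite{BZ}. Prokhorov and Shramov \cite{PS2} then treated compact complex surfaces. These proofs use the classification of surfaces, and for open surfaces they extend automorphisms to birational maps of a compactification. They do not apply to transcendental automorphisms, or to surfaces that cannot be compactified.

In \cite{BZ} the algebraic theorem is contrasted with Popov's open $4$-manifolds on which every finite group acts \cite{Po2}. Later Csik\'os, Pyber and Szab\'o found that even the diffeomorphism group of $T^2\times S^2$ is not Jordan \cite{CPS1}. We show that, in spite of these examples, the Jordan property of an open surface has a purely topological cause, which is located at infinity.

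An {\sl end} $e$ of a connected manifold $M$ assigns to every compact set $K\subset M$ a component $U_K$ of $M\setminus K$, in such a way that $U_{K'}\subset U_K$ when $K\subset K'$. Put
$$H^j(e;\Lambda)=\varinjlim_K H^j(U_K;\Lambda).$$
We say that $e$ is {\sl of finite type} if it is isolated (some $U_K$ belongs to no other end) and $H^*(e)$ is finitely generated. No collar of $e$ is required. Here is the main result.

\begin{thm}
\label{main}
Let $M$ be a connected orientable $4$-manifold and $e$ an end of $M$ of finite type. Then the stabilizer of $e$ in $\Homeo(M)$ is Jordan, with a constant $J$ that depends only on the graded group $H^*(e)$.
\end{thm}

\begin{cor}
\label{open}
The group $\Homeo(M)$ is Jordan in each of the following cases.
\begin{itemize}
\item[(i)] $M$ is a connected noncompact orientable $4$-manifold with finitely generated homology.
\item[(ii)] $M$ is a compact connected $4$-manifold with nonempty boundary, orientable or not.
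\end{itemize}
\end{cor}

\begin{proof}[Proof of Corollary \ref{open}]
(i) By Poincar\'e duality and the exact sequence
$$H^j(M)\to\varinjlim_K H^j(M\setminus K)\to H^{j+1}_c(M),$$
the group in the middle is finitely generated. For $j=0$ this shows that $M$ has finitely many ends. For each end $e$, the group $H^j(e)$ is a quotient of the group in the middle. So the ends form a nonempty finite set and are of finite type. Apply Theorem \ref{main} and Remark \ref{Jsub}.

(ii) The group $\Homeo(M)$ acts faithfully on the interior of $M$ and on the orientation cover of the interior. One of these two manifolds satisfies (i).
\end{proof}

\begin{rem}
The closest earlier results are the following. For a connected manifold with finitely generated homology, finite groups of homeomorphisms have {\sl nilpotent} subgroups of bounded index (Csik\'os, Pyber and Szab\'o \cite{CPS2}), and they have abelian ones if the Euler characteristic is {\sl nonzero} (Mundet i Riera \cite{Mu}). Acyclic $4$-manifolds were studied in \cite{GMZ}, and smooth actions on {\sl closed} $4$-manifolds by Mundet i Riera and S\'aez-Calvo \cite{MSC}. Corollary \ref{open} has no restriction on the Euler characteristic, which vanishes, for instance, for affine line bundles over an elliptic curve. Theorem \ref{main} asks nothing of the homology of $M$ away from $e$.
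\end{rem}

\begin{cor}
\label{algebraic}
Let $S$ be an irreducible normal complex algebraic surface that is singular or not complete. Then $\Homeo(S(\C))$ is Jordan.
\end{cor}

\begin{proof}[Proof of Corollary \ref{algebraic}]
By Mumford's theorem \cite{Mum1}, $S(\C)$ is not a manifold near a singular point. Hence $\Homeo(S(\C))$ acts faithfully on the regular locus, to which Corollary \ref{open}(i) applies.
\end{proof}

\begin{thm}
\label{aut}
Let $X$ be a reduced irreducible complex space of dimension $2$ whose regular locus has finitely generated homology. Then $\Aut(X)$ is Jordan.
\end{thm}

\begin{proof}[Proof of Theorem \ref{aut}]
The regular locus is connected and $\Aut(X)$ acts on it faithfully. If it is noncompact, use Corollary \ref{open}(i). Otherwise $X$ is a smooth compact surface, and the statement is proved in \cite{PS2}.
\end{proof}

In particular, the group of {\sl all} holomorphic automorphisms of an irreducible algebraic surface is Jordan. The next theorem extends to open surfaces the classification obtained by Popov \cite{Po1} and Zarhin \cite{Za} for projective surfaces, and by Prokhorov and Shramov \cite{PS2} for compact ones.

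\begin{thm}
\label{bim}
Let $X$ be a connected complex manifold of dimension $2$ with finitely generated homology. Then $\Bim(X)$ fails to be Jordan if and only if $X$ is compact and bimeromorphic to $E\times\P^1$ for an elliptic curve $E$.
\end{thm}

\begin{rem}
By \cite{CPS1}, Corollary \ref{open}(i) is false for the closed manifold $T^2\times S^2$, and hence for the open $5$-manifold $T^2\times S^2\times\R$. Some finiteness is also needed in Corollary \ref{open}(i) and in Theorems \ref{aut} and \ref{bim}. Indeed, $\C\setminus\Z$ has a connected Galois covering $B$ whose group is the direct sum of all symmetric groups, so every finite group acts faithfully on $B\times\C$.
\end{rem}

\begin{rem}
Theorem \ref{aut} is false for the threefold $(\C^*)^2\times\P^1$, although its algebraic automorphisms form a Jordan group \cite{PS1}. To see this we adapt the use of theta groups in \cite{Za,CPS1}. Let $Y=\C^2/\Z^2\cong(\C^*)^2$ and $E=\C/(\Z+i\Z)$. The homomorphism $h:Y\to E$, $(z,w)\mapsto z+iw$, identifies the $n$-torsion subgroups $Y[n]$ and $E[n]$. Let $n$ be even and let $L$ be a line bundle of degree $n/2$ on $E$. The theta group of $L^2$ contains a central extension $G_n$ of $E[n]$ by $\mu_n$ with nondegenerate commutator pairing \cite[Sect. 23]{Mum2}. Its abelian subgroups have index at least $n$, and it acts faithfully on
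$$Y\times_E\P(\mathcal O\oplus L^2)\cong\P(h^*L^{-1}\oplus h^*L).$$
The bundle $h^*L^{-1}\oplus h^*L$ is topologically trivial, since its first Chern class vanishes and $Y$ is homotopy equivalent to $T^2$. As $Y$ is Stein, it is holomorphically trivial \cite{Gr}. Thus every $G_n$ acts faithfully on $Y\times\P^1$.

We do not settle whether automorphism groups of {\sl compact} complex manifolds of dimension at least $3$ are Jordan.
\end{rem}

Section \ref{axes} describes fixed point sets near an end, and Section \ref{free} deals with groups that act freely there. Theorem \ref{main} is proved in Section \ref{mainP}; the last step quotes a theorem of Mundet i Riera and Turull that depends on the classification of finite simple groups. Theorem \ref{bim} is proved in Section \ref{bimP}.

\section{Axes}
\label{axes}

\begin{sect}
\label{notation}
In Sections \ref{axes}--\ref{mainP}, $M$ and $e$ are as in Theorem \ref{main}. A {\sl neighborhood} of $e$ is a set containing some $U_K$. Two subsets of $M$ have the same {\sl germ} if they agree on a neighborhood of $e$. Fix a compact set $K_0$ such that $U_0=U_{K_0}$ belongs to no other end. The complements of compact sets in $U_0$, that is, the sets $U_0\setminus K$ with $K\subset M$ compact, form a basis of neighborhoods of $e$.

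A connected noncompact $4$-manifold has no cohomology in degrees $\ge4$. Therefore $H^0(e;\Lambda)=\Lambda$ and $H^j(e;\Lambda)=0$ for $j\ge 4$. Put
$$t=|H^*(e)_{\mathrm{tors}}|,\qquad b=\max_{p\ \mathrm{prime}}\dim H^*(e;\F_p).$$
The Bockstein sequence shows that $b$ is finite and determined by $H^*(e)$. The word {\sl bounded} will mean bounded in terms of $H^*(e)$ only.

Call a finite subgroup of $\Homeo(M)$ {\sl admissible} if it fixes $e$, preserves the orientation and acts trivially on $H^*(e)$. By Minkowski's theorem, finite groups of automorphisms of $H^*(e)$ have bounded order. So a finite group that fixes $e$ has an admissible subgroup of bounded index.
\end{sect}

\begin{sect}
Let $G$ be admissible. The $G$-invariant sets $U_K$ form a basis of neighborhoods of $e$. Let $H^*_G(e;\Lambda)$ be the direct limit of their Borel equivariant cohomology groups. Direct limits are exact and commute with the cohomology of a finite group, so there is a spectral sequence
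\begin{equation}
\label{ss}
E_2^{i,j}=H^i(G,H^j(e;\Lambda))\Longrightarrow H_G^{i+j}(e;\Lambda),\qquad 0\le j\le3.
\end{equation}
It is compatible with restriction to subgroups, and its differentials commute with multiplication by $H^2(G,\Z)$.

We say that $G$ is {\sl free at $e$} if it acts freely on some invariant $U_K$. For large invariant $K$ the quotient $U_K/G$ is then a connected noncompact $4$-manifold. Hence
\begin{equation}
\label{vanish}
H^i_G(e;\Lambda)=0\quad\text{for } i\ge4,\text{ if $G$ is free at $e$.}
\end{equation}
\end{sect}

\begin{sect}
\label{smith}
We need the following classical facts. For closed subsets we use sheaf cohomology.
\begin{itemize}
\item[(i)] Let $C$ be an admissible group of prime order $p$. The components of the closed set $M^C$ form a locally finite family of points and surfaces. Indeed, they are cohomology manifolds over $\F_p$ of positive even codimension (\cite[Ch. V]{Bo}, \cite{Br1}), and cohomology manifolds of dimension at most $2$ are manifolds \cite[Th. V.16.32]{Br2}. These surfaces may be wildly embedded.
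\item[(ii)] If a finite group $G$ acts on a $4$-manifold $W$, freely outside a closed invariant subset $\Sigma$, then $H^i_G(W;\F_p)\to H^i_G(\Sigma;\F_p)$ is an isomorphism for $i\ge5$ \cite[Ch. III--IV]{Bo}.
\item[(iii)] If a finite group acts faithfully on a connected oriented surface, preserves the orientation and fixes a point, then it is cyclic and is conjugate near that point to a group of rotations (Ker\'ekj\'art\'o; see \cite{CK}).
\end{itemize}
\end{sect}

\begin{defn}
Let $C$ be admissible of prime order. An {\sl axis} of $C$ is the germ of a closed subset of $M^C$ that is homeomorphic to $S^1\times[0,\infty)$ and tends to $e$. The axes of an arbitrary admissible group are the axes of its subgroups of prime order.
\end{defn}

\begin{lem}
\label{finite}
An admissible group $C$ of prime order $p$ has at most $b$ axes, and the germ of $M^C$ is their disjoint union. In particular, an admissible group without axes is free at $e$.
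\end{lem}

\begin{proof}
Put $F=M^C$. Remove from $F$ the interior of a compact neighborhood of $F\cap K_0$ that consists of points and a subsurface, and let $F'$ be the part of the remainder lying in $U_0$. Then $F'$ is closed in $M$, has the same germ as $F$, and is the union of a discrete set and a surface with compact boundary. By \ref{smith}(ii) and the K\"unneth formula,
$$\bigoplus_j\varinjlim_K H^j(F'\setminus K;\F_p)\cong H^5_C(e;\F_p).$$
By \eqref{ss}, the right side has dimension at most $b$. The term $j=0$ shows that $F'$ has finitely many components and at most $b$ ends. The term $j=1$ shows that $F'$ does not contain an infinite locally finite family of disjoint one-holed tori, so it has finite genus. By the classification of surfaces, $F'$ is the union of a compact set and at most $b$ disjoint half-open annuli.
\end{proof}

In the next lemma the equivariant Euler class stands in for the normal bundle, which need not exist.

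\begin{lem}
\label{stab}
Suppose that an admissible group $G$ preserves one of its axes $\Phi$. Then the subgroup $N$ that fixes the germ $\Phi$ pointwise is cyclic, and $G$ has an abelian subgroup of index at most $2$ that is generated by two elements.
\end{lem}

\begin{proof}
Let $A$ be an annulus representing $\Phi$. Choose an invariant open neighborhood $U$ of $e$ that misses $\partial A$ and on which all translates of $A$ agree. Let $S$ be the component of $A\cap U$ that tends to $e$. It is a $G$-invariant connected orientable surface. After passing to a subgroup of index at most $2$ containing $N$, we may assume that $G$ preserves its orientation. Apply \ref{smith}(iii) to the surface $S\cup\{e\}$. We find that $N$ is the kernel of the action on $S$ and that $G/N$ is cyclic.

Let $C$ run over the subgroups of prime order in $N$; there is at least one. By \ref{smith}(i) and invariance of domain, $S$ is open in each $M^C$. So
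$$W=M\setminus\bigcup_C(M^C\setminus S)$$
is an invariant open set, and $W^C=S$ for every $C$. Let $\iota:S\to W$ be the closed inclusion. Both spaces are oriented manifolds, so duality gives $\iota^!\Z_W\cong\Z_S[-2]$, whether or not $\iota$ is locally flat. This isomorphism is equivariant because $G$ preserves both orientations. The natural map $\iota^!\Z_W\to\iota^*\Z_W$ is therefore a class $\varepsilon\in H^2_G(S)$. For every subgroup $H\subset G$, the composition
\begin{equation}
\label{euler}
H_H^{i-2}(S;\Lambda)\cong H^i_H(W,W\setminus S;\Lambda)\to H^i_H(W;\Lambda)\to H^i_H(S;\Lambda)
\end{equation}
is multiplication by $\varepsilon$.

Restricting $\varepsilon$ to the subgroup $N$ and to a point $x\in S$, we obtain a character
$$\theta\in H^2(N,\Z)=\Hom(N,\Q/\Z).$$
It does not depend on $x$, since $S$ is connected. As $\varepsilon$ is a $G$-equivariant class, it follows that $\theta$ is invariant under conjugation by $G$.

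Let $C\subset N$ have prime order $p$, and take $H=C$, $\Lambda=\F_p$, $i=6$ in \eqref{euler}. The first arrow is onto, because $C$ acts freely on the $4$-manifold $W\setminus S$. The second is onto by \ref{smith}(ii). The restriction $H^6_C(S;\F_p)\to H^6(C,\F_p)\ne0$ to $x$ is onto as well. Hence $\theta|_C\neq0$. Since $C$ is arbitrary, $\theta$ is injective. Thus $N$ is cyclic and central. As $G/N$ is cyclic, $G$ is abelian and generated by two elements.
\end{proof}

The first part of the following lemma is the argument of Mann and Su \cite{MS}, carried out at infinity.

\begin{lem}
\label{rank}
\begin{itemize}
\item[(i)] There is a bounded number $r$ such that every abelian admissible group is generated by $r$ elements.
\item[(ii)] Let $p>6b$ and let $V\cong(\Z/p)^2$ be admissible. Then $V$ has at most $6b$ axes, and different subgroups of order $p$ have no axis in common.
\end{itemize}
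\end{lem}

\begin{proof}
Let $V\cong(\Z/p)^k$ be admissible, $k\geq1$. The composition factors of a finite $\F_p[V]$-module $L$ are trivial, so
\begin{equation}
\label{dim}
\dim H^i(V,L)\le\binom{k+i-1}{i}\dim L,
\end{equation}
with equality when $L=\F_p$.

(i) It suffices to bound $k$. Suppose that a subgroup of order $p$ has an axis. Then $V$ permutes the axes of this subgroup, and Lemmas \ref{finite} and \ref{stab} give $k\le3+\log_2b$. Otherwise $V$ is free at $e$. By \eqref{vanish}, the term $E_2^{4,0}$ of \eqref{ss} with $\Lambda=\F_p$ is killed by the differentials from the positions $(2,1)$, $(1,2)$ and $(0,3)$. So $\binom{k+3}{4}\le b\binom{k+1}{2}$, that is, $(k+2)(k+3)\le12b$.

(ii) Since $p>b$ and $p$ is odd, $V$ preserves each of its axes $\Phi$ together with an orientation. By Lemma \ref{stab}, the subgroup $C$ that fixes $\Phi$ pointwise has order exactly $p$. By \ref{smith}(iii), $V/C$ acts on $\Phi$ freely, by rotations. Thus the germ of the set where $V$ does not act freely is the {\sl disjoint} union of the axes, and each axis belongs to only one $C$. The equivariant cohomology of the germ $\Phi$ is that of $S^1\times BC$, which is nonzero in degree $5$ with coefficients in $\F_p$. By \ref{smith}(ii), the number of axes is at most $\dim H^5_V(e;\F_p)$. This is at most $6b$ by \eqref{ss} and \eqref{dim}.
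\end{proof}

\begin{sect}
\label{pgroups}
We write $Z_P(\cdot)$ for centralizers in $P$ and recall three facts about a finite $p$-group $P$.
\begin{itemize}
\item[(i)] A maximal abelian normal subgroup of $P$ is its own centralizer.
\item[(ii)] If all abelian subgroups of $P$ are generated by $r$ elements, then the number of generators of $P$ is bounded in terms of $r$. This follows from (i) and \cite[Lemma 5]{Ro}.
\item[(iii)] If $B$ is maximal among the abelian normal subgroups of exponent dividing $p^2$, then every element of $Z_P(B)$ of order dividing $p^2$ lies in $B$ (Alperin \cite{Al}).
\end{itemize}
\end{sect}

\begin{thm}
\label{few}
Every admissible $p$-group $P$ has a characteristic subgroup $P_0$ such that both the index of $P_0$ and the number of its axes are bounded, independently of $p$.
\end{thm}

\begin{proof}
Suppose first that $p\le6b$. Take $B$ as in \ref{pgroups}(iii). Then $|B|\le p^{2r}$, so the index $m$ of $Z_P(B)$ is bounded. Let $P_0$ be the intersection of all subgroups of index $m$ in $P$. It is characteristic, and its index is bounded by \ref{pgroups}(ii). Its elements of order $p$ lie in $B$, so it has at most $b|B|$ axes.

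Now let $p>6b$. We show that $P_0=P$ works. We may assume that some $C\subset P$ of order $p$ has an axis. The group $Z=Z_P(C)$ permutes the axes of $C$, and it preserves each of them because $p>b$. By Lemma \ref{stab}, $Z$ is abelian and generated by two elements. Let $V$ be its $p$-torsion subgroup.

Suppose that $Z\ne P$. Then $V$ contains $C$ and a different subgroup of order $p$, central in $P$, so $V\cong(\Z/p)^2$. Choose $g\in P\setminus Z$ normalizing $Z$. It normalizes $V$. It does not normalize $C$, since otherwise it would centralize $C$. Hence $C$ has $p$ conjugates in $V$, and each of them has an axis. This contradicts Lemma \ref{rank}(ii). So $Z=P$, the axes of $P$ are those of $V$, and there are at most $6b$ of them.
\end{proof}

\section{Free actions}
\label{free}

In this section we use \eqref{ss} with $\Lambda=\Z$ and write $H^j$ for $H^j(e)$. Call $e$ {\sl spherical} if $H^1$ and $H^2$ are finite and $H^3$ has rank at most $1$.

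On a closed smooth $4$-manifold with $b_2\ne0$, Mundet i Riera and S\'aez-Calvo \cite{MSC} produce fixed points for commutators by lifting the action to line bundles. The next lemma is in the same spirit. Its point is that, up to torsion, the whole differential $d_2$ vanishes on a cyclic subgroup of the commutator subgroup.

\begin{lem}
\label{commutator}
Suppose that $e$ is not spherical. Let $G$ be admissible and let $C\subset[G,G]$ be a cyclic group that is free at $e$. Then $n=|C|$ divides $t^4$.
\end{lem}

\begin{proof}
Consider \eqref{ss} for $C$, and let $u$ generate $H^2(C,\Z)$. The action on $H^j$ is trivial. So $E_2^{0,j}=H^j$, we have $E_2^{2i,j}=u^iE_2^{0,j}=H^j/nH^j$ for $i>0$, and the odd columns are killed by $t$.

Since $G$ also acts trivially on $H^j$, the differential $d_2$ on $E_2^{0,j}$ factors through the restriction
$$H^2(G,H^{j-1})\to H^2(C,H^{j-1}).$$
Characters of $G$ vanish on $C$, so the restriction $H^2(G,\Z)\to H^2(C,\Z)$ is zero. The image of the displayed map is therefore killed by $t$. Multiplying by powers of $u$, we get $td_2=0$ on all even columns, and hence everywhere. Also $td_3=0$, since $d_3$ joins columns of opposite parity. Thus $t^2x$ survives to $E_4$ for every $x\in E_2$.

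Let $j\in\{1,2\}$ and $x\in E_2^{4,j}$. The differential $d_4$ involves only the rows $3$ and $0$, so $E_4^{4,j}=E_\infty^{4,j}=0$ by \eqref{vanish}. Hence $t^2x$ is a $d_3$-boundary, $t^3x$ is a $d_2$-boundary, and $t^4x=0$. If $H^1$ or $H^2$ is infinite, this gives $n\mid t^4$.

In the remaining case $H^3$ has rank at least $2$. No differential enters the row $3$, so $E_4^{4,3}$ is a subgroup of $H^3/nH^3$ containing $t^2(H^3/nH^3)$. By \eqref{vanish}, $d_4$ embeds it in the cyclic group $E_4^{8,0}$. Therefore $t^2(\Z/n)^2$ is cyclic, and $n\mid t^2$.
\end{proof}

For a spherical end we use a form of the periodicity of the cohomology of groups acting freely on spheres.

\begin{lem}
\label{periodic}
Suppose that $e$ is spherical. Let $G$ be admissible and let $A$ be an abelian normal $p$-subgroup of $G$ that is free at $e$.
\begin{itemize}
\item[(i)] The subgroup of $t^4$-th powers in $A$ is cyclic.
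\item[(ii)] If $A$ is cyclic, then $[G:Z_G(A)]\le4t^4$.
\end{itemize}
\end{lem}

\begin{proof}
The rows $1$ and $2$ of \eqref{ss} are killed by $t$, both for $G$ and for $A$. Let $\omega$ generate $H^3$ modulo torsion, with $\omega=0$ if $H^3$ is finite. In the spectral sequence for $G$, the class $t^2\omega\in E_2^{0,3}$ survives to $E_4$. Choose $\kappa\in H^4(G,\Z)$ representing $d_4(t^2\omega)$.

Pass to the spectral sequence for $A$, and let $x\in H^4(A,\Z)=E_2^{4,0}$. By \eqref{vanish}, the image of $x$ in $E_4^{4,0}$ is $d_4y$ for some $y\in E_4^{0,3}\subset H^3$. We have $t^2y=mt^2\omega$ with $m\in\Z$. So $t^2x-m\kappa|_A$ lies in the kernel of $E_2^{4,0}\to E_4^{4,0}$, and this kernel is killed by $t^2$. Hence
$$t^4H^4(A,\Z)\subset\Z\cdot\kappa|_A.$$
In particular, $t^4H^4(A,\Z)$ is cyclic, and $G$ acts on it trivially.

Write $A$ as a product of cyclic groups $A_i$. Then $\bigoplus_iH^4(A_i,\Z)\cong A$ is a direct summand of $H^4(A,\Z)$, which proves (i). If $A$ is cyclic of order $n$, the automorphism $z\mapsto z^a$ multiplies $H^4(A,\Z)\cong\Z/n$ by $a^2$. If it is induced by an element of $G$, then $t^4(a^2-1)\equiv0\pmod n$. Since $n$ is a prime power, there are at most four such $a$ modulo $n/\gcd(n,t^4)$. This proves (ii).
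\end{proof}

\section{Proof of Theorem \ref{main}}
\label{mainP}

\begin{sect}
\label{PQ}
Let $G=P\rtimes Q$ be admissible, where $P$ is a $p$-group and $Q$ is abelian, possibly trivial. We claim that $G$ has an abelian subgroup of bounded index. Let $P_0\subset P$ be given by Theorem \ref{few}; it is normal in $G$. By Lemma \ref{finite}, there are three cases.

{\bf Case 1.} {\sl $P_0$ has an axis.} The group $G$ permutes the boundedly many axes of $P_0$. The stabilizer of one of them has bounded index, and Lemma \ref{stab} applies to it.

{\bf Case 2.} {\sl $P_0$ is free at $e$, and $e$ is not spherical.} The commutator subgroup $G'$ lies in $P$. By Lemma \ref{commutator}, the exponent of $G'\cap P_0$ divides $t^4$, so $G'$ has bounded exponent. By Lemma \ref{rank}(i) and \ref{pgroups}(i), it has bounded order. Let $A$ be a maximal abelian subgroup of $G$. It is the intersection of the centralizers of its $r$ generators, and each of these has at most $|G'|$ conjugates. Therefore $[G:A]\le|G'|^r$.

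{\bf Case 3.} {\sl $P_0$ is free at $e$, and $e$ is spherical.} Let $A$ be a maximal abelian normal subgroup of $P_0$ and $C$ the subgroup of its $t^4$-th powers. Then $[A:C]\le t^{4r}$. By Lemma \ref{periodic}, $C$ is cyclic and $Z_{P_0}(C)$ has bounded index in $P_0$. By \ref{pgroups}(i), $Z_{P_0}(C)/A$ embeds in the group of automorphisms of $A$ that fix $C$ pointwise. Such an automorphism $\varphi$ is determined by the homomorphism $A/C\to A$, $a\mapsto\varphi(a)a^{-1}$, and there are at most $t^{4r^2}$ homomorphisms $A/C\to A$. It follows that $m=[P:C]$ is bounded.

The $m!$-th powers of the elements of $P$ lie in $C$. They generate a cyclic characteristic subgroup $C_1$ of $P$ of index at most $m\cdot m!$. It is normal in $G$ and free at $e$. By Lemma \ref{periodic}(ii), the abelian group $C_1\times Z_Q(C_1)$ has bounded index in $G$. The claim is proved.
\end{sect}

\begin{sect}
With $Q$ trivial, \ref{PQ} shows that admissible groups of prime power order have abelian subgroups of bounded index. Now let $T=P\rtimes Q$ be admissible, where $P$ and $Q$ have coprime prime power orders. Replacing $Q$ by an abelian subgroup of bounded index and applying \ref{PQ} again, we find an abelian subgroup of bounded index in $T$. It is generated by $r$ elements.

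The theorem of Mundet i Riera and Turull \cite[Cor. 1.1]{MT} reads as follows. {\sl For all $r$ and $m$ there is a number $J(r,m)$ with this property: if every subgroup $T=P\rtimes Q$ of a finite group $G$, with $P$ and $Q$ of coprime prime power orders (possibly trivial), has an abelian subgroup of index at most $m$ generated by $r$ elements, then $G$ has an abelian subgroup of index at most $J(r,m)$.}

Hence every admissible group has an abelian subgroup of bounded index. By \ref{notation} and Remark \ref{Jsub}, this proves Theorem \ref{main}. \qed
\end{sect}

\section{Proof of Theorem \ref{bim}}
\label{bimP}

For compact $X$ the theorem is proved in \cite{PS2,Za}. So let $X$ be noncompact. As in the proof of Corollary \ref{open}, it has finitely many ends, all of finite type. In this section {\sl bounded} means bounded in terms of $X$. A {\sl $0$-curve} is a smooth rational curve with self-intersection $0$; it has a neighborhood isomorphic to $\Delta\times\P^1$, where $\Delta$ is a disc \cite[Ch. V, Sect. 4]{BHPV}.

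\begin{sect}
\label{regular}
Let $G\subset\Bim(X)$ be finite. The closure of the set of points $(gx)_{g\in G}$ in the product of $|G|$ copies of $X$ is a proper modification of $X$, on which $G$ acts by permuting the factors. Let $X'$ be its minimal resolution. Then $G\subset\Aut(X')$. The map $\pi:X'\to X$ is, locally over $X$, a finite composition of blow ups. It is an isomorphism over the set where all $g\in G$ are holomorphic. It identifies the ends of $X'$ with those of $X$, and it induces isomorphisms on their groups $H^1$. The second cohomology of an end of $X'$, however, may be infinitely generated.
\end{sect}

\begin{sect}
Let $g\in\Bim(X)$, let $Z$ be the minimal resolution of its graph, and let $\sigma,\tau:Z\to X$ be the projections. No $(-1)$-curve is contracted by both. Suppose that one of them, say $\tau$, contracts curves over infinitely many points. Then it contracts an infinite locally finite family of $(-1)$-curves $E_i$. The curves $R_i=\sigma(E_i)$ form an infinite locally finite family, and
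$$K_X\cdot R_i\le K_Z\cdot E_i=-1.$$
The group $H_2(X)$ is carried by a compact set, which almost all $R_i$ miss. For these $R_i^2=0$, and by the adjunction formula they are $0$-curves.

Suppose now that $X$ has no infinite locally finite family of $0$-curves. Then every $g\in\Bim(X)$ is holomorphic outside a finite set. So for every finite $G$ the map $\pi$ is an isomorphism outside a compact set, and the ends of $X'$ have the same cohomology as those of $X$. Since the constant in Theorem \ref{main} depends only on this cohomology, $\Bim(X)$ is Jordan.
\end{sect}

\begin{sect}
It remains to treat the case when a sequence of $0$-curves tends to an end $e$. Let $D$ be a closed neighborhood of $e$ with compact smooth boundary and no other ends. The group $H_2(D,\partial D)$ is finitely generated, so one of our $0$-curves $R$ lies in the interior of $D$ and misses cycles representing its generators. The Poincar\'e dual of $R$ in $H^2_c(D,\partial D;\Q)$ then vanishes in $H^2(D,\partial D;\Q)$, and hence comes from $H^1(e;\Q)$. Thus there are $\alpha\in H^1(e)$ and an integer $m>0$ such that
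\begin{equation}
\label{class}
\delta\alpha=m[R]\quad\text{in } H^2_c(X;\Q)=H_2(X;\Q),
\end{equation}
where $\delta$ is the coboundary map. We fix $R$, $\alpha$ and $m$.

Let $G$ and $X'$ be as in \ref{regular}. Passing to a subgroup of bounded index, we may assume that $G$ fixes $e$ and acts trivially on $H^1(e)$. After moving $R$ in its family, we may regard a neighborhood $\Delta\times\P^1$ of $R$ as a subset of $X'$. Equation \eqref{class} holds on $X'$ too, so $G$ fixes $[R]$. Since $R^2=0$, any two translates of fibers of $\Delta\times\P^1$ are equal or disjoint. Taking $R$ general and $\Delta$ small, we may therefore assume that each element of $G$ either moves $\Delta\times\P^1$ off itself or preserves every fiber, and that the elements of the second kind act faithfully on $R$.
\end{sect}

\begin{sect}
Choose a connected invariant open neighborhood $U\subset X'$ of $e$ on which $\alpha$ is defined and invariant. By averaging, $\alpha$ is represented by an invariant form $df$, where $f:U\to\R/\Z$ is smooth. The constants $\rho(g)=f\circ g-f$ define a homomorphism $\rho:G\to\R/\Z$; this is the rotation morphism of \cite{MSC}, taken at infinity. Let $N$ be its kernel and $N_R\subset\PGL(2,\C)$ the stabilizer of $R$ in $N$. We claim that
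\begin{equation}
\label{index}
[N:N_R]\le2m.
\end{equation}

Let $q:X'\to Y=X'/N$ be the quotient map. The surface $Y$ has isolated quotient singularities, so its canonical class $K_Y$ is defined in $H^2(Y;\Q)$ and is integral on the regular locus. The open set $(\Delta\times\P^1)/N_R\subset Y$ is fibered over $\Delta$, and its general fiber is a $0$-curve. Hence $q^*K_Y\cdot R=-2|N_R|$.

Let $\psi$ be a smooth invariant exhaustion function on $X'$. For general $(c,c')\in\R\times\R/\Z$ with $c$ large,
$$\Sigma=\{x\in U\mid\psi(x)=c,\ f(x)=c'\}$$
is a closed oriented surface that is dual to $\delta\alpha$. The group $N$ preserves $\Sigma$ and its orientation. By Sard's theorem we may also assume that $q(\Sigma)$ misses the singular points of $Y$ and that only finitely many points of $\Sigma$ have a nontrivial stabilizer. Then $\Sigma\to\Sigma/N$ has degree $|N|$, and
$$-2m|N_R|=q^*K_Y\cdot\Sigma=|N|\,\bigl(K_Y\cdot(\Sigma/N)\bigr)\in|N|\,\Z.$$
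This proves \eqref{index}.
\end{sect}

\begin{sect}
A finite subgroup of $\PGL(2,\C)$ has a cyclic subgroup of index at most $12$. By \eqref{index}, taking powers as in Case 3 of \ref{PQ}, we obtain a cyclic subgroup $C\subset N_R$ that is characteristic and of bounded index in $N$. It is normal in $G$.

Suppose that $C$ is nontrivial. It has two fixed points on $R$, with faithful tangent characters $\chi$ and $\chi^{-1}$. For a character $\lambda$ of $C$, let $D_\lambda$ be the union of those curves in $(X')^C$ on whose normal bundle $C$ acts by $\lambda$. Since $C$ preserves every fiber of $\Delta\times\P^1$, we have $D_\lambda\cdot R\ne0$ exactly when $\lambda=\chi^{\pm1}$. The group $G$ permutes the divisors $D_\lambda$ and fixes $[R]$, so it preserves the set $\{\chi,\chi^{-1}\}$. Hence $[G:Z_G(C)]\le2$, and this is also true if $C$ is trivial.

Finally, choose $g\in G$ such that $\rho(g)$ generates the cyclic group $\rho(G)$. The subgroup generated by $C$ and $g^2$ is abelian, and its index in $G$ is at most $2[N:C]$. Thus $\Bim(X)$ is Jordan. \qed
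\end{sect}

\end{document}
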